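\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\w}{\omega}
\newcommand{\epsi}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\lr}[1]{\langle #1 \rangle}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}[section]

\title[No uniform localization on strips]{Continuous quasi-periodic operators on strips are never uniformly localized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Schr\"odinger operators $H_\w$ on a strip $\Z\times F$, where $F$ is a finite connected graph. The potential samples a continuous function along a torus translation or along the skew-shift. Uniformly localized eigenfunctions exist for some limit-periodic potentials and for some discontinuous quasi-periodic ones. For continuous quasi-periodic potentials, the known obstructions come from approximate reflection symmetries or approximate periods.

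We show that uniform localization \textit{never} occurs in this class. More precisely, for a dense $G_\delta$ set of phases, the $p$-th moment of the position exceeds $(\log T)^q$ along a sequence of times, for every $q<p-1$. For $C^1$ quasi-periodic potentials, every $q<p$ works. We assume nothing on symmetries, frequencies, coupling or Lyapunov exponents. The obstruction is topological: near the top of the spectrum, slow spreading would produce continuous eigenvalue branches that can neither cross nor remain constant.
\end{abstract}

\maketitle

\section{Introduction}

Waves in an aperiodic medium can be trapped. The strongest form of trapping is \textit{uniform localization}: all eigenfunctions decay away from their centers, with the same constants. Del Rio, Jitomirskaya, Last and Simon \cite{DJLS} showed that it fails for the Anderson model and for the almost Mathieu operator. It is nonetheless a real phenomenon. It holds for certain limit-periodic potentials \cite{Po,DG}, and for monotone quasi-periodic potentials with a jump \cite{JK}.

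None of these examples is a \textit{continuous} quasi-periodic potential. For even sampling functions, the reason is known. At special phases the potential is nearly invariant under far-away reflections, and waves tunnel to their mirror images \cite{JS,Ji}. The same mechanism prevents semi-uniform localization \cite{JLM} and produces logarithmic spreading \cite{LW}. It says nothing about potentials without symmetry.

This leaves a basic question. Can a continuous quasi-periodic potential be uniformly localized? More generally, can wave packets remain confined for every phase? We prove that the answer is no, on the line and on all strips.

\subsection{Description of the model}
Let $F$ be a finite connected graph and let $A$ be the adjacency operator of the Cartesian product $S=\Z\times F$. When $F$ is a point, $A$ is the discrete Laplacian on $\Z$. We study the operators
\[
H_\w = A+V_\w \ \text{ on } \ell^2(S), \qquad V_\w(n,i)=f_i(\tau^n\w), \qquad \text{where:}
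\]
\begin{itemize}
\item $\Omega$ is a compact Riemannian manifold, possibly disconnected, and $f:\Omega\to\R^F$ is continuous.
\item $\tau:\Omega\to\Omega$ is a minimal homeomorphism that separates points at most linearly. That is, for some $L>0$, all $n\in\Z$ and all $\w,\w'$ in the same component,
\begin{equation}\label{eq:H}
d(\tau^n\w,\tau^n\w')\le L(1+|n|)\,d(\w,\w').
\end{equation}
\end{itemize}
The main example is a minimal translation of a compact abelian Lie group. This covers all quasi-periodic potentials, with any number of frequencies. Another example is the skew-shift $\tau(\w_1,\w_2)=(\w_1+\alpha,\w_2+\w_1)$ on $\T^2$, with $\alpha$ irrational.

For $x,y\in S$, we write $|x-y|$ for the distance between their $\Z$-coordinates. We measure spreading with the averaged moments
\[
M_p(\w,T)=\frac1T\int_0^T\sum_{a\in\{0,1\}\times F}\ \sum_{x\in S}|x|^p\,\big|\lr{\delta_x,e^{-itH_\w}\delta_a}\big|^2\,dt .
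\]

\subsection{Absence of uniform localization}
We say that $H_\w$ is uniformly localized if it has an orthonormal basis of eigenfunctions $\psi_j$ such that, for some $C,\gamma>0$ and some $y_j\in S$,
\begin{equation}\label{eq:ULE}
|\psi_j(x)|\le Ce^{-\gamma|x-y_j|}.
\end{equation}
Our results have the following qualitative form.

\begin{cor}\label{cor:1}
There is no $\w\in\Omega$ such that $H_\w$ is uniformly localized. Moreover, the set of phases with $\sup_T M_2(\w,T)<\infty$ is meager.
\end{cor}

The operator $H_\w$ may still be dynamically localized for almost every $\w$, as in the almost Mathieu family \cite{GJ}. The continuity of $f$ cannot be dropped, because of \cite{JK}. The manifold $\Omega$ cannot be replaced by a Cantor group, because of \cite{DG}.

\subsection{Logarithmic spreading}
Corollary \ref{cor:1} follows from a quantitative bound.

\begin{theorem}\label{thm:1}
There is a dense $G_\delta$ set of phases $\w$ such that, whenever $0\le q<p-1$,
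\begin{equation}\label{eq:main}
\limsup_{T\to\infty}\frac{M_p(\w,T)}{(\log T)^q}=\infty .
\end{equation}
\end{theorem}

For differentiable quasi-periodic potentials we gain one power of the logarithm.

\begin{theorem}\label{thm:2}
Assume that $\Omega$ is a compact abelian Lie group, that $\tau$ is a minimal translation and that $f$ is $C^1$. Then there is a dense $G_\delta$ set of phases such that \eqref{eq:main} holds whenever $0\le q<p$.
\end{theorem}

For large classes of smooth quasi-periodic and skew-shift potentials, $M_p(\w,T)$ is at most a power of $\log T$, uniformly in $\w$ \cite{JP,SS,LPW}. Hence the logarithmic scale in these theorems is the right one.

On the line, our proofs use that the Wronskian of two solutions is constant. On a strip this is not enough, since there are $|F|$ channels. The next result shows that a single channel matters near the top of the spectrum. It holds for every bounded potential.

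\begin{theorem}\label{thm:3}
Given $F$ and $K>0$, there exist $\eta,C_0>0$ with the following property. Let $H=A+V$ with $|V|\le K$, and let $E_+=\max\sigma(H)$. Let $\Lambda\subset\Z$ be a finite interval and let $I\subset[E_+-\eta,\infty)$ be an interval of length at most $e^{-C_0|\Lambda|}$. Then the range of $\1_I(H)$ does not contain real orthonormal vectors $u,v$ with
\[
\|\1_{\Lambda^c}u\|^2\le 1/4,\qquad \|\1_{\Lambda^c}v\|^2\le 1/4 .
\]
In particular, all eigenvalues of $H$ in $[E_+-\eta,E_+]$ are simple.
\end{theorem}

\subsection{Proof of Theorems \ref{thm:1} and \ref{thm:2}}
We argue by contradiction, in three steps.
\begin{itemize}
\item In \S\ref{sec:2} we prove Theorem \ref{thm:3}. A positive solution turns the equation at energy $E_+$ into an electrical network. Circulating currents die out faster than the net current, and this persists at nearby energies.
\item In \S\ref{sec:3} we assume that \eqref{eq:main} fails on a non-meager set. Then spreading is slower than logarithmic, uniformly in the phase. By Theorem \ref{thm:3}, a box of size $R$ resolves energies in time $e^{CR}$. We deduce that the spectrum near $E_+$ is pure point, with uniform bounds.
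\item In \S\ref{sec:4} we follow the eigenvalues along paths in $\Omega$. They form continuous branches that never cross. The highest branch must then be constant, which is incompatible with the recurrence of $\tau$. For Theorem \ref{thm:2}, we show instead that all branches flow through a given energy with the same velocity, while the net flow vanishes.
\end{itemize}

\subsection{Comparison with earlier work}
Jitomirskaya and Simon \cite{JS} excluded eigenvalues at generic phases for even almost periodic potentials. Jitomirskaya \cite{Ji} showed that such an instability rules out uniform localization; see also Han \cite{Ha}. The restriction to even potentials is pointed out in \cite{JM}. Arguments based on approximate periods \cite{Go,BD} apply to Liouville frequencies or to generic sampling functions. The lower bounds closest to ours are due to Liu and Wang \cite{LW}, who treat even one-frequency potentials on $\Z$ by comparison with an exactly reflected operator.

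To our knowledge, Corollary \ref{cor:1} and Theorems \ref{thm:1} and \ref{thm:2} are the first such results that hold for all sampling functions of the stated regularity and all frequencies. Unlike \cite{JS}, they do not assert the absence of eigenvalues.

Several of our tools have a long history. Avoided crossings of eigenvalue branches open gaps in the work of Sinai \cite{Si}, Goldstein--Schlag \cite{GS} and Han--Schlag--Yang \cite{HSY}. There the branches are built by multiscale analysis; here they come from the assumption that we contradict. The link between slow spreading and concentration of spectral measures goes back to Guarneri \cite{Gu} and Last \cite{La}. The contraction of exit distributions used in the appendix is a standard tool for random walks on strips; see Bolthausen--Goldsheid \cite{BG}.

\subsection{Further perspectives}
We leave three questions open.
\begin{itemize}
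\item We do not know whether Theorem \ref{thm:1} holds for all $q<p$.
\item We do not decide whether a merely continuous quasi-periodic potential can have pure point spectrum at every phase. By Corollary \ref{cor:1}, its eigenfunctions would not be uniformly localized.
\item The constant $\eta$ in Theorem \ref{thm:3} depends on $F$. Our proof does not extend to $\Z^d$.
\end{itemize}

\subsection*{Notations}
\begin{itemize}
\item Section $n$ is the set $\{n\}\times F$. We fix a vertex $o\in F$. For $\Lambda\subset\Z$, $\1_\Lambda$ is the indicator of $\Lambda\times F$.
\item For $u:S\to\R$, we set $u_n=u(n,\cdot)\in\R^F$. The Cauchy data of $u$ at $n$ are $[u]_n=(u_n,u_{n+1})$.
\item Vectors are real, except when $e^{-itH}$ appears.
\item We write $a\lesssim b$ if $a\le Cb$, and $a\asymp b$ if $a\lesssim b\lesssim a$. In \S\ref{sec:2} and in the appendix, constants depend only on $F$ and $K$. Elsewhere they may depend on the model and on $p,q$, but never on the phase or on a site.
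\end{itemize}

\section{A single channel near the top of the spectrum}\label{sec:2}

In this section $H=A+V$ with $|V|\le K$. The Wronskian $\WW_n(u,v)=u_n\cdot v_{n+1}-u_{n+1}\cdot v_n$ is the standard symplectic form $\WW$ evaluated on $[u]_n$ and $[v]_n$. For every $E$,
\begin{equation}\label{eq:green}
\WW_n(u,v)-\WW_{n-1}(u,v)=u_n\cdot\big((H-E)v\big)_n-\big((H-E)u\big)_n\cdot v_n .
\end{equation}

\subsection{An electrical network}
We use the following Harnack inequality, which is immediate from the form of $H$. If $\psi\ge0$ and $(H\psi)(b)\le E\psi(b)$ with $E\le E_++1$, then
\begin{equation}\label{eq:harnack}
\psi(a)\lesssim\psi(b)\quad\text{for every neighbor $a$ of $b$.}
\end{equation}
For $z>E_+$, the function $(z-H)^{-1}\delta_a$ is positive, because $e^{tH}$ has positive entries. Normalize it at $(0,o)$, and let $a\to\infty$ and $z\to E_+$. By \eqref{eq:harnack}, a subsequence converges pointwise to a solution $\vp>0$ of $H\vp=E_+\vp$. Set $\rho_n=\vp(n,o)$. Then $\vp\asymp\rho_n$ on sections $n-1$, $n$ and $n+1$.

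We give the edge $\{a,b\}$ the conductance $c(a,b)=\vp(a)\vp(b)$. The function $\vp h$ solves $H(\vp h)=E_+\vp h$ at $a$ if and only if $h$ is \textit{harmonic} at $a$:
\[
\sum_{b\sim a}c(a,b)\big(h(b)-h(a)\big)=0 .
\]
By \eqref{eq:green}, a harmonic function has a flux that does not depend on $n$:
\[
\Phi(h)=\WW_n(\vp,\vp h)=\sum_{i\in F}c\big((n,i),(n+1,i)\big)\big(h(n+1,i)-h(n,i)\big).
\]

We claim that there is a harmonic function $k$ on $S$ with
\begin{equation}\label{eq:k}
\Phi(k)=1,\qquad c(a,b)\,|k(b)-k(a)|\le1\ \text{ on every edge.}
\end{equation}
First take $k$ harmonic between sections $-N$ and $N$, constant on each of them, with flux $1$. Suppose that $a\sim b$ and $k(a)<k(b)$. The currents along the edges leaving the set $\{k\le k(a)\}$ are positive and add up to $1$. So each is at most $1$. We normalize $k(0,o)=0$ and pass to a subsequential limit as $N\to\infty$.

\subsection{The central plane}
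Let $\Pi_n$ be the plane spanned by $[\vp]_n$ and $[\vp k]_n$. Because of \eqref{eq:k}, it has the basis
\begin{equation}\label{eq:basis}
e_n=\rho_n^{-1}[\vp]_n,\quad e_n'=\rho_n\big[\vp\,(k-k(n,o))\big]_n,\qquad |e_n|+|e_n'|\lesssim1,\quad \WW(e_n,e_n')=1 .
\end{equation}
Therefore $|\WW|\gtrsim1$ on orthonormal bases of $\Pi_n$. We set
\[
\sigma_n(u)=\dist\big([u]_n,\Pi_n\big).
\]
The next lemma says that a solution away from the central plane grows in one direction, and stays away from that plane. We prove it in the appendix.

\begin{lem}\label{lem:cone}
There is $C_1\ge1$ such that for every $\epsi\in(0,1)$, there is $\ell=\ell(\epsi,F,K)$ with the following property. If $u:S\to\R$ solves $Hu=E_+u$ and $\sigma_n(u)\ge\epsi|[u]_n|$, then for $m=n+\ell$ or for $m=n-\ell$,
\[
\sigma_m(u)\ge4\sigma_n(u)\qquad\text{and}\qquad |[u]_m|\le C_1\sigma_m(u).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:3}]
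1. Fix $\epsi\le1/(2C_1)$ so small that $|\WW|\gtrsim1$ on orthonormal bases of any plane whose unit vectors are all within $\epsi$ of $\Pi_n$. Let $\ell$ be given by Lemma \ref{lem:cone}.

Let $\delta=|I|$, and let $w$ be a unit vector in the range of $\1_I(H)$. Pick $E\in I\cap\sigma(H)$, so that $|E-E_+|\le\eta$ and $\|(H-E)w\|\le\delta$. Given $n$, let $\tilde w$ solve $H\tilde w=E_+\tilde w$ with $[\tilde w]_n=[w]_n$. One-step transfer matrices and their inverses are bounded. Hence there is $C_2$, independent of $\eta\le1$, such that
\begin{equation}\label{eq:compare}
|m-n|\le\ell\ \ \Rightarrow\ \ \big|[w]_m-[\tilde w]_m\big|\le C_2\big(\eta|[w]_n|+\delta\big).
\end{equation}
We now fix $\eta=\min\big(1,\epsi/(2C_2)\big)$.

2. We claim that for every $n$,
\begin{equation}\label{eq:incone}
\sigma_n(w)\le\max\big(\epsi|[w]_n|,\ 2C_2\delta\big).
\end{equation}
Assume that this fails at $n$. Then the right side of \eqref{eq:compare} is at most $\sigma_n(w)$. Let $m$ be given by Lemma \ref{lem:cone} for $\tilde w$. We obtain
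\[
\sigma_m(w)\ge\tfrac34\sigma_m(\tilde w)\ge3\sigma_n(w),\qquad |[w]_m|\le\big(C_1+\tfrac14\big)\sigma_m(\tilde w)<2C_1\sigma_m(w).
\]
So \eqref{eq:incone} also fails at $m$, and $\sigma$ has tripled. Iterating contradicts $\sigma_m(w)\le\|w\|=1$.

3. Assume that $u,v$ exist as in the theorem, and fix $n\in\Lambda$. Every unit vector $w$ in their span satisfies $\|\1_\Lambda w\|^2\ge1/2$. The transfer matrix bound gives $\|\1_\Lambda w\|\le C^{|\Lambda|}(|[w]_n|+\delta)$. If $C_0$ is large, we deduce that $|[w]_n|\ge C_3^{-|\Lambda|}$, and then $\sigma_n(w)\le\epsi|[w]_n|$ by \eqref{eq:incone}. Thus $[u]_n$ and $[v]_n$ span a plane to which the choice of $\epsi$ applies, and
\[
|\WW_n(u,v)|\gtrsim C_3^{-2|\Lambda|}.
\]
On the other hand, summing \eqref{eq:green} from $-\infty$ to $n$ gives $|\WW_n(u,v)|\le2\delta$. This is a contradiction when $C_0$ is large.

For the last assertion, take $I$ to be a point and $\Lambda$ to be large.
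\end{proof}

\section{Slow spreading forces localization}\label{sec:3}

We return to the family $H_\w$. It is strongly continuous in $\w$. If $\psi$ is an eigenfunction of $H_\w$, then its translate $\psi(\cdot+n)$ is an eigenfunction of $H_{\tau^n\w}$. By minimality, $\sigma(H_\w)$ does not depend on $\w$. We denote its maximum by $E_+$, and we take $\eta$ from Theorem \ref{thm:3}.

Fix $p>q\ge0$. For the rest of \S\ref{sec:3} and \S\ref{sec:4}, we assume that
\begin{equation}\label{eq:ass}
\text{the set of phases where \eqref{eq:main} fails is not meager,}
\end{equation}
and we seek a contradiction. This suffices. Indeed, $M_p$ increases with $p$, so it is enough to treat rational $p,q$ and to intersect countably many residual sets.

\subsection{A uniform bound}

\begin{lem}\label{lem:baire}
For all $\w\in\Omega$, $y\in S$ and $T\ge1$,
\begin{equation}\label{eq:unif}
\frac1T\int_0^T\sum_{x\in S}|x-y|^p\,\big|\lr{\delta_x,e^{-itH_\w}\delta_y}\big|^2dt\lesssim(1+\log T)^q .
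\end{equation}
\end{lem}

\begin{proof}
The function $M_p(\cdot,T)$ is lower semicontinuous. So for each integer $N\ge2$, the set of $\w$ with $M_p(\w,T)\le N(\log T)^q$ for all $T\ge N$ is closed. By \eqref{eq:ass}, one of these sets contains a non-empty open set $U$. For $1\le T\le N$ we have $M_p(\w,T)\le NM_p(\w,N)$. Hence $M_p(\w,T)\lesssim(1+\log T)^q$ for $\w\in U$ and $T\ge1$.

By minimality, there is $n_0$ such that every orbit segment of length $n_0$ meets $U$. Given $\w$ and $y$, choose a section $n$ within distance $n_0$ of $y$ with $\tau^n\w\in U$. The formula for $H_\w\delta_{(m,i)}$ expresses $\delta_{(m\pm1,i)}$ in terms of sections $m$ and $m\mp1$. By induction,
\[
\delta_y=\sum_{a\in\{n,n+1\}\times F}P_a(H_\w)\delta_a ,
\]
where the polynomials $P_a$ have bounded degrees and coefficients. The operators $P_a(H_\w)$ commute with $e^{-itH_\w}$. They have bounded norm and bounded range, so they are bounded for the weight $1+|x-y|^p$. This gives \eqref{eq:unif}.
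\end{proof}

\subsection{Pure point spectrum}
Set $J=[E_+-\eta/2,E_+]$ and $s=p-q>0$.

\begin{lem}\label{lem:pp}
For every $\w$, the spectrum of $H_\w$ in $J$ is simple and pure point. For all $y\in S$ and $R\ge1$, the normalized eigenfunctions $\psi$ with energy in $J$ satisfy
\begin{equation}\label{eq:loc}
\sum_\psi\psi(y)^2\sum_{|x-y|>R}\psi(x)^2\lesssim R^{-s}.
\end{equation}
\end{lem}

\begin{proof}
1. Fix $\w$ and $y$. For a Borel set $I$, write $u_I=\1_I(H_\w)\delta_y$ and $\mu(I)=\|u_I\|^2$. For $0<\delta\le1$, Plancherel's formula gives
\[
\frac1\delta\int_\R\big|u_{[\lambda,\lambda+\delta)}(x)\big|^2d\lambda=\frac1{2\pi}\int_\R\frac{4\sin^2(\delta t/2)}{\delta t^2}\,\big|\lr{\delta_x,e^{-itH_\w}\delta_y}\big|^2dt .
\]
The kernel on the right is $O\big(\delta/(1+\delta^2t^2)\big)$, and the integrand is even in $t$. We split the integral into $|t|\le1/\delta$ and dyadic shells, and we apply \eqref{eq:unif}. This yields
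\begin{equation}\label{eq:fejer}
\frac1\delta\int_\R\sum_x|x-y|^p\,\big|u_{[\lambda,\lambda+\delta)}(x)\big|^2d\lambda\lesssim\big(1+|\log\delta|\big)^q .
\end{equation}

2. For $j\ge0$, let $R_j=2^j$ and let $\Lambda_j$ be the interval of radius $R_j$ centered at the section of $y$. Let $\delta_j=2^{-NR_j}$, where the integer $N$ is so large that
\[
\delta_0\le\eta/2,\qquad \delta_j\le e^{-C_0|\Lambda_{j+1}|}\quad\text{for all } j.
\]
Given $\lambda\in[0,1)$, the \textit{intervals of level $j$} are the sets $\lambda+\delta_j[m,m+1)$ with $m\in\Z$. They form nested partitions of $\R$. Define
\[
t_j(\lambda)=\sum_{I\text{ of level }j}\|\1_{\Lambda_j^c}u_I\|^2,\qquad \theta_j(\lambda)=\sum_{l\ge j}t_l(\lambda).
\]
By \eqref{eq:fejer}, $\int_0^1t_j\,d\lambda\lesssim R_j^{-p}R_j^{q}$. Hence
\begin{equation}\label{eq:theta}
\int_0^1\theta_j(\lambda)\,d\lambda\lesssim R_j^{-s}.
\end{equation}

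3. Let $U\subset[E_+-\eta,\infty)$ be the union of the intervals of level $0$ that meet $J$. We call an interval $I\subset U$ of level $j$ \textit{confined} if $u_I\ne0$ and $\|\1_{\Lambda_j^c}u_I\|^2\le\|u_I\|^2/4$. The other intervals of level $j$ in $U$ have total $\mu$-measure at most $4t_j$. Let $G_j$ be the set of $E\in U$ that lie in a confined interval at every level $l\ge j$. Then
\begin{equation}\label{eq:G}
\mu(U\setminus G_j)\le4\theta_j .
\end{equation}

Disjoint intervals give orthogonal vectors. By Theorem \ref{thm:3}, an interval of level $l$ contains at most one confined interval of level $l+1$. Therefore an interval of level $j$ contains at most one point of $G_j$, and $G_j$ is finite. By \eqref{eq:theta}, $\theta_j(\lambda)\to0$ for almost every $\lambda$. So \eqref{eq:G} shows that $\mu$ is pure point on $J$. This holds for every $y$, and the eigenvalues are simple by Theorem \ref{thm:3}.

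4. For $E\in G_j$, let $I$ be its interval of level $j$. Then $u_{\{E\}}=u_I-u_{I\setminus\{E\}}$. The sets $I\setminus\{E\}$ are disjoint subsets of $U\setminus G_j$. Treating the eigenvalues in $G_j$ and outside $G_j$ separately, we get
\[
\sum_{E\in J}\|\1_{\Lambda_j^c}u_{\{E\}}\|^2\le2t_j+3\mu(U\setminus G_j)\le14\theta_j .
\]
The left side does not depend on $\lambda$, and $u_{\{E\}}=\psi(y)\psi$. We average over $\lambda$ and use \eqref{eq:theta}. This proves \eqref{eq:loc} for $R=R_j$, hence for all $R\ge1$.
\end{proof}

\section{Eigenvalue branches and proof of the main results}\label{sec:4}

\subsection{Branches}
A \textit{state} at $\w$ is a normalized eigenfunction of $H_\w$ with energy in $(E_+-\eta/2,E_+]$. Two states at $\w$ are either orthogonal or equal up to sign. A \textit{branch} is a family of states that depends continuously, in $\ell^2$, on the phase. Energy is continuous along a branch.

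\begin{lem}\label{lem:branch}
The following statements hold.
\begin{itemize}
\item[(i)] Fix $y\in S$, $\kappa>0$ and $E_0>E_+-\eta/2$. The pairs $(\w,\psi)$, where $\psi$ is a state at $\w$ with energy at least $E_0$ and $\psi(y)^2\ge\kappa$, form a compact subset of $\Omega\times\ell^2(S)$.
\item[(ii)] Every state $\psi$ at $\w_0$ extends to a branch near $\w_0$. This branch contains all states, at phases near $\w_0$, that are within distance $1/2$ of $\psi$.
\item[(iii)] Two branches along a path either agree up to sign, or have different energies at every point of the path.
\end{itemize}
\end{lem}

\begin{proof}
1. By \eqref{eq:loc}, the states in (i) have uniformly small tails. So they form a precompact set. Their limits are states, by the strong continuity of $H_\w$. This proves (i).

2. Let $E$ be the energy of $\psi$, and pick $y$ with $\psi(y)\ne0$. At any phase, Bessel's inequality shows that at most $2|F|(2R+1)$ states have half of their mass within distance $R$ of $y$. We apply \eqref{eq:loc} to the others. Hence the states $\psi'$ with $\psi'(y)^2<\kappa$ satisfy
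\[
\sum\psi'(y)^2\le2|F|(2R+1)\kappa+CR^{-s}.
\]
We choose $R$, then $\kappa$, so that the right side is at most $\psi(y)^2/2$.

As $\w\to\w_0$, the spectral measures of $\delta_y$ converge weakly, and the limit has an atom of mass $\psi(y)^2$ at $E$. These measures are pure point on $J$. Therefore there are states $\psi_\w$ at $\w$ with $\psi_\w(y)^2\ge\kappa$, whose energies tend to $E$. By (i) and simplicity, $\psi_\w\to\psi$ after a choice of signs.

At a given phase, at most one state is within distance $1/2$ of $\psi$. Applying the previous paragraph at the phases near $\w_0$, we see that $\w\mapsto\psi_\w$ is continuous there. This proves (ii).

3. The inner product of two branches is continuous, with values in $\{0,\pm1\}$. So it is constant along the path. If it vanishes, the energies differ by simplicity. This proves (iii).
\end{proof}

\subsection{Continuous potentials}

\begin{proof}[Proof of Theorem \ref{thm:1}]
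Here $s=p-q>1$.

1. We first show that states have centers. Given a state $\psi$, let $R\ge0$ be the smallest integer such that some interval of radius $R$ carries more than half of its mass. That interval contains a site $y$ with $\psi(y)^2\ge\big(2|F|(2R+1)\big)^{-1}$. If $R\ge2$, at least half of the mass lies at distance greater than $R-1$ from $y$. Then \eqref{eq:loc} gives $R^{-1}\lesssim(R-1)^{-s}$. Since $s>1$, $R$ is bounded.

Hence there is $\kappa>0$ such that every state has a site $y$ with $\psi(y)^2\ge\kappa$. We call such a site a \textit{center}. By \eqref{eq:loc}, there is $D\ge1$ such that any two sites with $\psi(y)^2\ge\kappa/4$ are within distance $D$.

2. We next continue states along paths. Set $E_0=E_+-\eta/4$. By Lemma \ref{lem:branch}(i), the pairs $(\w,\psi)$ with energy at least $E_0$ and a center in section $0$ form a compact set. Cover it by finitely many of the branches in Lemma \ref{lem:branch}(ii), on each of which $\psi(y)^2\ge\kappa/4$ at a fixed site $y$ of section $0$. We obtain $r>0$ such that every such $\psi$ extends to a branch on the ball $B(\w,r)$, with centers within distance $D$ of section $0$.

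We translate and use \eqref{eq:H}. A state at $\w$ with energy at least $E_0$ and a center in section $n$ extends to a branch on the ball of radius
\[
\frac{r}{L(1+|n|)},
\]
and its centers stay within distance $D$ of section $n$. After $j$ such extensions, the center has moved by at most $jD$. The series $\sum_j(1+|n|+jD)^{-1}$ diverges. Therefore a state can be continued along any geodesic segment, as long as its energy stays at least $E_0$. The displacement of its center is bounded in terms of $n$ and of the length of the segment.

3. Some state has energy $E_+$. Indeed, $E_+$ lies in the spectrum, which is pure point on $J$. So there are states whose energies tend to $E_+$. We translate their centers to section $0$ and apply Lemma \ref{lem:branch}(i). This gives a state $\psi$ at some $\w_0$, with energy $E_+$ and a center in section $0$.

4. Continue $\psi$ along a geodesic segment $\w(t)$ with $\w(0)=\w_0$. Let $E(t)$ be its energy. We claim that $E(t)\equiv E_+$.

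Otherwise, there is $t_1$ such that $E(t_1)<E_+$, while the branch is defined on $[0,t_1]$ with $E(t)\ge E_0$. The number $E_+$ lies in the spectrum of $H_{\w(t_1)}$. Hence there is a state at $\w(t_1)$ with energy greater than $E(t_1)$. Continue it backwards. By Lemma \ref{lem:branch}(iii), its energy stays above $E(t)\ge E_0$. By Step 2, it reaches $t=0$. There its energy exceeds $E(0)=E_+$, which is impossible.

5. Let $\Omega_0$ be the component of $\w_0$. It has finite diameter. By Steps 2 and 4, there is $D'$ such that every $\w\in\Omega_0$ has a state with energy $E_+$ and a center within distance $D'$ of section $0$.

By minimality, there is $n>D+D'$ with $\tau^n\w_0\in\Omega_0$. At this phase, $\psi(\cdot+n)$ is a state with energy $E_+$ and a center in section $-n$. Since $E_+$ is simple, this state has two centers at distance greater than $D$. This contradicts Step 1, so \eqref{eq:ass} is false.
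\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1}]
The second assertion is Theorem \ref{thm:1} with $p=2$ and $q=0$.

Assume that \eqref{eq:ULE} holds at one phase $\w$. Each $\psi_j$ has half of its mass within a fixed distance of $y_j$. By Bessel's inequality, each section contains a bounded number of the $y_j$. Hence
\[
\big|\lr{\delta_x,e^{-itH_\w}\delta_y}\big|\le\sum_j|\psi_j(x)\psi_j(y)|\le C'e^{-\gamma|x-y|/2}
\]
for all $x,y,t$. This bound holds along the orbit of $\w$. As in \cite{Ha}, it extends to every phase by minimality and strong continuity. So $M_2$ is bounded at every phase, which is a contradiction.
\end{proof}

\subsection{Differentiable potentials}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Here we only know that $s>0$. We write $\tau\w=\w+\alpha$. We fix a vector $e$ in the Lie algebra of $\Omega$, and we denote by $\partial$ the derivative along $t\mapsto\w+te$.

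1. The map $\w\mapsto H_\w$ is $C^1$ in operator norm. Along a branch,
\[
\big(E(\w')-E(\w)\big)\lr{\psi_{\w'},\psi_\w}=\lr{\psi_{\w'},(H_{\w'}-H_\w)\psi_\w}.
\]
Hence the energy is $C^1$. Its derivative is the \textit{velocity}
\[
\partial E=v(\w,\psi)=\sum_x\partial V_\w(x)\,\psi(x)^2 .
\]

2. We claim that two states with the same energy have the same velocity, even if they belong to different phases $\w_1,\w_2$. Let $E_1,E_2$ be the energies of their branches. If the velocities differ, then $E_1(\w_1+te)-E_2(\w_2+te)$ has opposite signs at $t=\pm t_0$, for some small $t_0$. By minimality, $\w_1+n\alpha\to\w_2$ along a sequence $n\to\infty$. For large $n$ in this sequence, there is $t_n\in(-t_0,t_0)$ with
\[
E_1(\w_1+t_ne)=E_2(\w_1+n\alpha+t_ne).
\]
Thus the phase $\w_1+t_ne$ has two states with the same energy. One belongs to the first branch. The other is the translate by $n$ of a state of the second branch. Over compact neighborhoods, both branches have compact range in $\ell^2(S)$. So the inner product of these two states tends to $0$. This contradicts simplicity.

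3. We now show that the net flow through any set of energies vanishes. For translation covariant families of operators $B_\w$, set
\[
\mathcal T(B)=\int_\Omega\sum_{i\in F}\lr{\delta_{(0,i)},B_\w\delta_{(0,i)}}\,d\w,
\]
where $d\w$ is the Haar measure. This functional is cyclic on families of bounded range. The number $\mathcal T(H^{m+1})$ does not change if we replace $\w$ by $\w+te$ in the integrand. Differentiating in $t$ gives $\mathcal T(\partial V\cdot H^m)=0$ for all $m\ge0$. So the compactly supported signed measure $I\mapsto\mathcal T\big(\partial V\cdot\1_I(H)\big)$ has vanishing moments, and it is zero.

Let $I\subset(E_+-\eta/2,E_+]$ be an interval. Below, $\psi$ runs over the states at $\w$ with energy in $I$, up to sign. Since $\sum_n|\psi_n|^2=1$,
\[
0=\sum_{n\in\Z}\int_\Omega\sum_\psi|\psi_n|^2\sum_{i\in F}\partial V_\w(0,i)\,\psi(0,i)^2\,d\w .
\]
The series converges absolutely. The integrands are measurable, because countably many branches contain all states. In the $n$-th term we translate by $n$ and use the invariance of $d\w$. Summing over $n$ gives
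\begin{equation}\label{eq:flow}
\int_\Omega\sum_\psi|\psi_0|^2\,v(\w,\psi)\,d\w=0 .
\end{equation}

4. Suppose that some state has positive velocity. After a translation, we may assume that it does not vanish on section $0$. Restrict its branch to a small closed ball on which both properties persist, and let $I$ be the range of the energy there. By Step 2, every state with energy in $I$ has positive velocity. So the integrand in \eqref{eq:flow} is non-negative, and positive on an open set. This is a contradiction.

Since $e$ was arbitrary, all velocities vanish. Hence a branch has constant energy on a small ball around its base point $\w$. Take $n\to\infty$ with $\w+n\alpha\to\w$. As in Step 2, we obtain two almost orthogonal states at $\w$ with the same energy. This contradicts simplicity, so \eqref{eq:ass} is false.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:cone}}

All constants below are independent of $\ell\ge2$ and of $\epsi$. We may assume that $n=0$ and $k(0,o)=0$.

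\medskip
1. \textit{Removing the flux.} Write $u=\vp(h+\beta k)$ with $\beta=\WW_0(\vp,u)$. Then $h$ is harmonic and $\Phi(h)=0$. By \eqref{eq:k},
\begin{equation}\label{eq:A1}
|\beta|\lesssim\rho_0|[u]_0|,\qquad |h|\lesssim|[u]_0|/\rho_0\ \text{ on section }0 .
\end{equation}
Let $O_m$ be the oscillation of $h$ on the union of sections $m$ and $m+1$. We claim that
\begin{equation}\label{eq:A2}
\sigma_m(u)=\sigma_m(\vp h)\asymp\rho_mO_m .
\end{equation}
The upper bound follows by subtracting a constant from $h$. For the lower bound, let $\xi=ae_m+be_m'$ be the point of $\Pi_m$ closest to $[\vp h]_m$. Since $\Phi(h)=0$, \eqref{eq:basis} gives
\[
|b|=|\WW(e_m,\xi)|=\big|\WW(e_m,\xi-[\vp h]_m)\big|\lesssim\sigma_m(u).
\]
Therefore $|[\vp h]_m-ae_m|\lesssim\sigma_m(u)$, which proves \eqref{eq:A2}.

\medskip
2. \textit{A decomposition.} We work between sections $0$ and $\ell$. Let $g$ be harmonic in the interior, equal to $0$ on section $0$ and to $1$ on section $\ell$. Let $\gamma_+=\Phi(g)>0$. We have $0\le g\le1$, and \eqref{eq:harnack} applies to $\vp g$ in the interior. Hence
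\begin{equation}\label{eq:A3}
\gamma_+\lesssim\min(\rho_0^2,\rho_\ell^2),\qquad g\asymp\gamma_+/\rho_0^2\ \text{ on section }1 .
\end{equation}

Let $h'$ be harmonic in the interior, equal to $h$ on section $0$ and to a constant $\lambda$ on section $\ell$. After adding a multiple of $g$, we can arrange that $\Phi(h')=0$. Then $w=h-h'$ vanishes on section $0$ and has zero flux.

By the maximum principle, $h'-\lambda$ cannot have a strict constant sign on section $0$; otherwise its flux would not vanish. For the same reason, $w$ cannot have a strict constant sign on section $\ell$. Together with \eqref{eq:A1}, this gives
\begin{equation}\label{eq:A4}
|h|\le O_\ell+|\lambda|\lesssim O_\ell+|[u]_0|/\rho_0\quad\text{on section }\ell .
\end{equation}

\medskip
3. \textit{Contraction.} Set $\psi=\vp g$. In the interior, $w/g$ is harmonic for the Markov chain with transition probabilities
\[
P(a,b)=\frac{\psi(b)}{(E_+-V(a))\,\psi(a)},\qquad b\sim a .
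\]
This chain never enters section $0$. For all other neighbors $b$, we have $P(a,b)\gtrsim1$. This follows from \eqref{eq:harnack} if $b$ is interior, and from $\psi(b)=\vp(b)\gtrsim\psi(a)$ if $b$ is in section $\ell$.

Let $1\le m<\ell$, and start the chain anywhere in section $m$. It reaches section $m+1$ almost surely. Because $F$ is connected, it first does so at $(m+1,o)$ with probability at least $1-\theta$, for some $\theta\in(0,1)$ that depends only on $F$ and $K$. So the oscillation of $w/g$ on section $m$ is at most $\theta$ times its oscillation on section $m+1$.

Since $\Phi(w)=0$, the function $w$ does not have a strict constant sign on section $1$. Hence $|w/g|\le\theta^{\ell-1}O_\ell$ there. By \eqref{eq:A3},
\begin{equation}\label{eq:A5}
|w|\lesssim\theta^\ell\gamma_+O_\ell/\rho_0^2\quad\text{on section }1 .
\end{equation}
The mirror construction between sections $-\ell$ and $0$ defines $\gamma_->0$, and extends $h'$ and $w$ to that side. The analogs of \eqref{eq:A3}--\eqref{eq:A5} hold.

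\medskip
4. \textit{An energy estimate.} Let $\mathcal D$ be the sum of $c(a,b)(h'(a)-h'(b))^2$ over the edges between sections $-\ell$ and $\ell$. We sum by parts against $h'-h(0,o)$. The end sections do not contribute, because $h'$ is constant on them and has zero flux. Only section $0$ remains. There $h$ is harmonic and $w$ vanishes, so
\[
\mathcal D=\sum_{a\in\{0\}\times F}\big(h(a)-h(0,o)\big)\sum_{b\sim a}c(a,b)\,w(b).
\]
Let $O'$ be the oscillation of $h'$ on sections $0$ and $1$. By \eqref{eq:A5},
\[
\rho_0^2\,O'^2\lesssim\mathcal D\lesssim O'\,\theta^\ell\sum_\pm\gamma_\pm O_{\pm\ell}.
\]
Using \eqref{eq:A5} again, we obtain $\rho_0^2O_0\lesssim\theta^\ell\sum_\pm\gamma_\pm O_{\pm\ell}$. Define $\Gamma_\pm=\rho_0\rho_{\pm\ell}/\gamma_\pm$. Then $\Gamma_\pm\gtrsim1$ by \eqref{eq:A3}, and \eqref{eq:A2} gives
\begin{equation}\label{eq:A6}
\sigma_0(u)\lesssim\theta^\ell\sum_\pm\frac{\sigma_{\pm\ell}(u)}{\Gamma_\pm}.
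\end{equation}

\medskip
5. \textit{Growth of the Cauchy data.} By \eqref{eq:green}, $\WW_0(\vp g,\vp k)=\WW_{\ell-1}(\vp g,\vp k)$. The left side is $O(\gamma_+/\rho_0^2)=O(1)$, by \eqref{eq:k} and \eqref{eq:A3}. The right side equals $1-\gamma_+\bar k$. Here $\bar k$ is the average of $k$ on section $\ell$, weighted by the currents of $g$ into that section. Thus $|\bar k|\lesssim1/\gamma_+$.

The oscillation of $k$ on sections $\ell$ and $\ell+1$ is $O(\rho_\ell^{-2})=O(1/\gamma_+)$. So $|k|\lesssim1/\gamma_+$ on these sections. We combine this with \eqref{eq:A1}, \eqref{eq:A2}, \eqref{eq:A4} and $\rho_\ell/\rho_0\lesssim\Gamma_+$. We argue in the same way on the left. This gives
\begin{equation}\label{eq:A7}
|[u]_{\pm\ell}|\lesssim\sigma_{\pm\ell}(u)+\Gamma_\pm|[u]_0| .
\end{equation}

\medskip
6. \textit{Conclusion.} By \eqref{eq:A6}, one of the two signs satisfies
\[
\sigma_{\pm\ell}(u)\gtrsim\theta^{-\ell}\,\Gamma_\pm\,\sigma_0(u).
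\]
Recall that $\Gamma_\pm\gtrsim1$ and $\sigma_0(u)\ge\epsi|[u]_0|$. If $\ell$ is large in terms of $\epsi$, we deduce that $\sigma_{\pm\ell}(u)\ge4\sigma_0(u)$ and $\sigma_{\pm\ell}(u)\ge\Gamma_\pm|[u]_0|$. Then \eqref{eq:A7} gives $|[u]_{\pm\ell}|\le C_1\sigma_{\pm\ell}(u)$, with $C_1$ independent of $\epsi$. \qed

\end{document}
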